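\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\mathbb{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\w}{\operatorname{w}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\asdim}{\operatorname{asdim}}
\renewcommand{\qedsymbol}{$\blacksquare$}


\begin{document}

\title[Factorization theorem for asymptotic dimension]
{A short proof of the Marde\v si\'c factorization theorem
for asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of a theorem of Dydak, Levin and
Siegert:\\
\emph{Every coarsely continuous map $X\to Y$ of metric spaces is a
composition of coarsely continuous maps $X\to Z\to Y$, where the metric
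space $Z$ has asymptotic dimension no larger than that of $X$ and weight
no larger than that of $Y$.}
\end{abstract}

\maketitle

\section{Introduction}

A family of subsets of a metric space is \textbf{uniformly bounded} if the
diameters of its members have a common finite bound, and it is
\textbf{$r$-disjoint} if points of different members are always more than
$r$ apart. A map $f:X\to Y$ of metric spaces is \textbf{coarsely
continuous} if for each $r$ there is $R$ such that $d(x,x')\le r$ implies
$d(f(x),f(x'))\le R$. Equivalently, $f$ preserves uniform boundedness of
families. The \textbf{asymptotic dimension} $\asdim X$ is the least $n$
such that, for every $r>0$, some $n+1$ uniformly bounded $r$-disjoint
families together cover $X$; it is $\infty$ if no such $n$ exists. We write
$\w X$ for the \textbf{weight} of $X$, which for a metric space equals the
least cardinality of a dense subset.

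Our purpose is to give a short proof of

\begin{theorem}[Dydak--Levin--Siegert \cite{DLS}]\label{factorization}
For every coarsely continuous map $f:X\to Y$ of metric spaces there are a
metric space $Z$ and coarsely continuous maps $g:X\to Z$ and $h:Z\to Y$
such that $f=h\circ g$, $\asdim Z\le\asdim X$ and $\w Z\le\w Y$.
\end{theorem}

The topological model for Theorem \ref{factorization} is due to
Marde\v si\'c \cite{M}. In \cite{DLS} (see also \cite{DLS2}) the theorem is
applied to recover the universal separable spaces for asymptotic dimension
of Bell and Nag\'orko \cite{BN}.

We keep the outline of \cite{DLS}: merge the members of a sequence of
covers of $X$ until at most $\w Y$ sets remain, and read off a new metric
from the merged covers. The difficulty is that merging may destroy star
refinement. In \cite{DLS} it is restored by a double induction of repeated
splittings, which maintains five conditions and is followed by a passage to
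the limit. We replace all of this by one formula, \eqref{type} below. It
gives each set a \emph{type}, recording where $f$ sends the set and what the
types of the sets containing it in the next cover are. Sets of equal type
are merged. Star refinement is then automatic, and there are at most $\w Y$
types because each is a finite expression.

Formula \eqref{type} is a labelled form of the Mostowski collapse, the usual
way to form the bisimulation quotient of a well-founded graph; see the survey
\cite{O}. Inclusions between consecutive covers, together with an induction
on the distance from a base point, also appear in \cite{BN}. Propositions
\ref{tower}, \ref{metric} and \ref{small} are variants of Propositions 2.1,
2.5 and 4.1 of \cite{DLS}, and we prove them in full.

Section 2 passes from metrics to covers and back, and Section 3 contains the
proof of Theorem \ref{factorization}.

\section{Towers of covers and asymptotic dimension}

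Members of covers are assumed to be nonempty. The \textbf{star} $\st(x,\cU)$
is the union of the members of $\cU$ that contain $x$, and $\B(x,r)$ is the
closed ball of radius $r$ about $x$.

\begin{definition}
A sequence $\cU_1,\cU_2,\dots$ of covers of a set $X$ is an
\textbf{$n$-tower} if
\begin{itemize}
\item[(T1)] each $\cU_i$ is a union of families
$\cU_{i0},\dots,\cU_{in}$, each consisting of pairwise disjoint sets;
\item[(T2)] each star $\st(x,\cU_i)$ lies in a member of $\cU_{i+1}$;
\item[(T3)] any two points lie in a common member of some $\cU_i$.
\end{itemize}
\end{definition}

\begin{proposition}\label{tower}
A metric space $X$ with $\asdim X\le n$ has an $n$-tower of uniformly
bounded covers $\cU_i$ such that every ball $\B(x,i)$ lies in a member of
$\cU_i$ and meets at most $n+1$ members of $\cU_i$.
\end{proposition}

\begin{proof}
Construct the covers one after another. Choose $r\ge i$ that, if $i>1$, also
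bounds the diameters of the members of $\cU_{i-1}$. Cover $X$ by $n+1$
uniformly bounded $4r$-disjoint families, and replace each of their members
$F$ by $\bigcup_{x\in F}\B(x,r)$. The resulting families
$\cU_{i0},\dots,\cU_{in}$ are uniformly bounded and $2r$-disjoint. So every
$r$-ball meets at most $n+1$ members of their union $\cU_i$, and by
construction it lies in one of them. This gives the assertion about balls,
as well as (T1) and (T3). Since $\st(x,\cU_{i-1})\subset\B(x,r)$, it also
gives (T2).
\end{proof}

\begin{proposition}\label{metric}
Let $\cV_1,\cV_2,\dots$ be an $n$-tower on a set $X$. Put $\delta(x,x)=0$,
and for $x\ne x'$ let $\delta(x,x')$ be the least $i$ such that a member of
$\cV_i$ contains both points. Then $\delta$ is a metric, its closed $i$-balls
are the stars $\st(x,\cV_i)$, and $\asdim(X,\delta)\le n$.
\end{proposition}

\begin{proof}
By (T3), $\delta$ is finite. By (T2), $\cV_i$ refines $\cV_{i+1}$, so
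$\delta(x,x')\le i$ if and only if $x'\in\st(x,\cV_i)$. Let $x,x',z$ be
distinct and put $i=\max\{\delta(x,z),\delta(z,x')\}$. Then
$x,x'\in\st(z,\cV_i)$, and (T2) yields
$\delta(x,x')\le i+1\le\delta(x,z)+\delta(z,x')$. Hence $\delta$ is a metric.

Fix $i$, and for $V\in\cV_{i+1}$ put $V^\circ=\{x:\st(x,\cV_i)\subset V\}$.
These sets have diameter at most $i+1$, and they cover $X$ by (T2). The
$i$-ball about a point of $V^\circ$ stays in $V$. Therefore each of the $n+1$
families $\{V^\circ:V\in\cV_{i+1,j}\}$ is $i$-disjoint by (T1).
\end{proof}

\section{Factorization Theorem}

We begin with an easy special case.

\begin{proposition}\label{small}
Theorem \ref{factorization} holds if $\w Y$ is infinite and $X$ is covered by
at most $\w Y$ sets of diameter at most $1$.
\end{proposition}

\begin{proof}
Picking a point in each of these sets, we get $S\subset X$ with
$|S|\le\w Y$ and a map $s:X\to S$ with $d(x,s(x))\le1$ for all $x$. Give
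$Y\times S$ the maximum metric. Put $g(x)=(f(x),s(x))$ and $Z=g(X)$, and let
$h:Z\to Y$ be the projection. Then $g$ and $h$ are coarsely continuous,
$f=h\circ g$, and $\w Z\le\w(Y\times S)\le\w Y$. Moreover
$d(g(x),g(x'))\ge d(x,x')-2$. So the surjection $g$ takes uniformly bounded
$(r+2)$-disjoint families to uniformly bounded $r$-disjoint families, and
$\asdim Z\le\asdim X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factorization}]
If $X$ is empty, $Y$ is finite, or $\asdim X=\infty$, take $Z=f(X)$.
Otherwise $\w Y$ is infinite and $n=\asdim X$ is finite. Fix a point
$b\in X$, a dense set $D\subset Y$ with $|D|=\w Y$, and an $n$-tower
$(\cU_i)$ as in Proposition \ref{tower}.

Call a member $U$ of $\cU_{ij}$, taken together with the indices $i$ and $j$,
a \textbf{block}. To such a block we attach three things.
\begin{itemize}
\item Its \textbf{label} is $\lambda(U)=(i,j,y)$, where $y\in D$ is chosen
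within distance $1$ of a point of $f(U)$.
\item Its \textbf{parents} are the blocks of $\cU_{i+1}$ that contain $U$. By
(T1) there are at most $n+1$ of them.
\item Its \textbf{rank} is the least integer $m\ge0$ such that $U$ meets
$\B(b,i+m)$.
\end{itemize}
If $U$ has rank $m>0$, then its parents meet $\B(b,(i+1)+(m-1))$ and so have
smaller rank. We may therefore define the \textbf{type} of $U$ by recursion
on the rank:
\begin{equation}\label{type}
t(U)=
\begin{cases}
U & \text{if $U$ has rank $0$,}\\
\bigl(\lambda(U),\ \{t(W): W\text{ is a parent of }U\}\bigr)
  & \text{otherwise.}
\end{cases}
\end{equation}
Types of the two kinds are regarded as different, so a block of rank $0$
shares its type with no other block. In either case, blocks of equal type
have equal labels.

Let $[U]$ be the union of all blocks of the same type as $U$, and put
$\cV_i=\{[U]:U\in\cU_i\}$.

\begin{claim}\label{merged}
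\leavevmode
\begin{itemize}
\item[(i)] The covers $\cV_i$ form an $n$-tower.
\item[(ii)] Each $\cV_i$ has at most $\w Y$ members.
\item[(iii)] Each family $f(\cV_i)$ is uniformly bounded.
\end{itemize}
\end{claim}

Grant the claim for the moment. By (i), Proposition \ref{metric} provides a
metric $\delta$ on $X$ with $\asdim(X,\delta)\le n$. If $d(x,x')\le i$, then
$x$ and $x'$ lie in some $U\in\cU_i$, hence in $[U]\in\cV_i$, and so
$\delta(x,x')\le i$. Thus the identity $(X,d)\to(X,\delta)$ is coarsely
continuous. Two points at $\delta$-distance at most $i$ lie in one member of
$\cV_i$, so $f:(X,\delta)\to Y$ is coarsely continuous by (iii). By (ii),
$\cV_1$ covers $X$ by at most $\w Y$ sets of $\delta$-diameter at most $1$.
Now factor $f:(X,\delta)\to Y$ by Proposition \ref{small} and precompose with
the identity $(X,d)\to(X,\delta)$.
\end{proof}

\begin{proof}[Proof of Claim \ref{merged}]
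(i) Since $U\subset[U]$, the $\cV_i$ are covers and satisfy (T3). Only blocks
from the same disjoint family $\cU_{ij}$ are merged, so the families
$\cV_{ij}=\{[U]:U\in\cU_{ij}\}$ satisfy (T1). For (T2) we first show that
\begin{equation}\label{parent}
[U]\subset[W]\quad\text{whenever $W$ is a parent of $U$.}
\end{equation}
If $U$ has rank $0$, then $[U]=U\subset W$. Otherwise, by \eqref{type}, every
block $U'$ with $t(U')=t(U)$ has a parent $W'$ with $t(W')=t(W)$, and then
$U'\subset W'\subset[W]$. This proves \eqref{parent}.

Given $x$ and $i$, choose $W\in\cU_{i+1}$ containing $\st(x,\cU_i)$. A member
of $\cV_i$ that contains $x$ can be written as $[U]$ with $x\in U\in\cU_i$.
Then $W$ is a parent of $U$, so $[U]\subset[W]$. Hence
$\st(x,\cV_i)\subset[W]\in\cV_{i+1}$.

(ii) Let $T_m$ be the set of types of blocks of rank at most $m$. The set
$T_0$ is countable, because $\B(b,i)$ meets at most $n+1$ members of $\cU_i$.
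An element of $T_{m+1}\setminus T_0$ consists of a label and a finite subset
of $T_m$, and there are at most $\w Y$ labels. As $\w Y$ is infinite,
induction gives $|T_m|\le\w Y$ for all $m$. So there are at most $\w Y$ types
in all.

(iii) Let $M$ bound the diameters in $f(\cU_i)$. All the blocks making up a
set $[U]\in\cV_i$ have the same label $(i,j,y)$. Therefore
$f([U])\subset\B(y,M+1)$.
\end{proof}

\end{document}
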